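\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\one{{\mathbf{1}}}
\def\Einf{{\R^\N/\ell_\infty}}

\begin{document}

\title{On coset equivalence relations reducible to $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15, 46B15, 46A16, 54H11}

\begin{abstract}
Let $L\subseteq\R^\N$ be a Banach space whose unit vectors form a Schauder basis. Ding proved that $\R^\N/L$ is Borel reducible to $\Einf$ iff the basis is boundedly complete, iff $L$ is $F_\sigma$. We remove all hypotheses on $L$. For an arbitrary subgroup $H$ of $\R^\N$, the following are equivalent:
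\begin{enumerate}
\item $H=\{a:\sup_mp_m(a)<\infty\}$ for continuous length functions $p_m$;
\item $H$ is a union of closed symmetric sets $B_n\ni0$ with $B_n+B_n\subseteq B_{n+1}$;
\item $\R^\N/H$ is Borel reducible to $\Einf$;
\item $\R^\N/H$ is continuously reducible to $\Einf$.
\end{enumerate}
A local form of (2) gives a criterion for all normal subgroups of all Polish groups.

Condition (2) cannot be weakened to $F_\sigma$, even for F-spaces with a boundedly complete basis. For Banach spaces with a basis, we show that $\Einf$ can be replaced in Ding's theorem by a strictly simpler relation.
\end{abstract}
\maketitle

\section{Introduction}

Quotients of $\R^\N$ by sequence spaces are standard benchmarks in the theory of Borel reducibility. Among them $\Einf$ has a special place, because every $K_\sigma$ equivalence relation is Borel reducible to it (Rosendal \cite{rosendal}). Our starting point is the main theorem of Ding \cite{ding}. It says that, for a Banach space $L\subseteq\R^\N$ whose unit vectors form a Schauder basis, three conditions are equivalent:
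\begin{enumerate}
\item[(i)] the basis is boundedly complete;
\item[(ii)] $L$ is an $F_\sigma$ subset of $\R^\N$;
\item[(iii)] $\R^\N/L\le_B\Einf$.
\end{enumerate}

For a subgroup $H$ of a Polish group $G$, write $G/H$ for the equivalence relation $x^{-1}y\in H$. Recent work shows how much of Ding's theorem survives in this generality. Lupini \cite{lupini} proved that, for Borel $H$, the relation $G/H$ is potentially $F_\sigma$ iff $H$ is $F_\sigma$. So (iii) always implies (ii). The converse fails. Answering a question of Rosendal, Wang \cite{wang1} constructed, for each $F_\sigma$ equivalence relation $F$, an $F_\sigma$ linear subspace $H$ of $\ell_2$ with $\ell_2/H\not\le_BF$. In \cite{wang2} he showed that coset relations of $F_\sigma$ subspaces have no Borel upper bound at all.

Our main theorem identifies the condition that takes the place of (i) and (ii). A \emph{length function} on an abelian group $G$ is a subadditive function $p:G\to[0,\infty)$ with $p(0)=0$ and $p(-g)=p(g)$.

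\begin{theorem}\label{main}
Let $H$ be any subgroup of $G=\R^\N$. The following are equivalent:
\begin{enumerate}
\item there are continuous length functions $p_m$ on $G$ such that $H=\{g:\sup_mp_m(g)<\infty\}$;
\item $H=\bigcup_nB_n$, where the $B_n$ are closed in $G$, $0\in B_n=-B_n$, and $B_n+B_n\subseteq B_{n+1}$;
\item $G/H\le_B\Einf$;
\item $G/H$ is continuously reducible to $\Einf$.
\end{enumerate}
The same holds for every subgroup of a countable product of locally compact abelian Polish groups, and for every linear subspace of a separable Fr\'echet space.
\end{theorem}

Condition (i) is the instance $p_m(a)=\|\sum_{n\le m}a(n)e_n\|$ of (1). Condition (1) is also an analogue of Mazur's description \cite{mazur} of $F_\sigma$ ideals by submeasures. The implication (2)$\Rightarrow$(3) is close to an argument in \cite{ding}. The main new point is (3)$\Rightarrow$(2), which needs no basis, norm or Polish topology on $H$.

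We call $H$ \emph{filtered} if it satisfies (2). In general Polish groups this has to be weakened to a local property, given in Definition \ref{local}.

\begin{theorem}\label{normal}
Let $H$ be a subgroup of a Polish group $G$, and suppose that $H$ is normal in its closure. The following are equivalent:
\begin{enumerate}
\item $H$ is locally filtered;
\item $G/H$ is continuously reducible to $\Einf$;
\item $G/H\le_B\Einf$;
\item the restriction of $G/H$ to some comeager Borel set is Borel reducible to $\Einf$.
\end{enumerate}
\end{theorem}

This covers all normal subgroups and all abelian subgroups. Examples \ref{nonnormal} and \ref{nonglobal} show that neither normality nor the word ``locally'' can be dropped.

If $H$ is itself a Fr\'echet or quasi-Banach space, then being filtered is the same as being $F_\sigma$ (Corollary \ref{convex}), and Ding's theorem follows. Wang's subspaces are algebraic spans, so one might hope that completeness alone gives (ii)$\Rightarrow$(iii). This is false even when there is a basis.

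\begin{theorem}\label{fspace}
There is an F-space $L\subseteq\R^\N$ whose unit vectors form a boundedly complete Schauder basis, such that $L$ is $F_\sigma$ in $\R^\N$ and $\R^\N/L\not\le_B\Einf$.
\end{theorem}

In particular, Rosendal's question has a negative answer among orbit equivalence relations of abelian Polish groups.

The bound $\Einf$ in Theorem \ref{main} cannot be lowered, since $H=\ell_\infty$ is allowed. Under Ding's original hypotheses it can.

\begin{theorem}\label{lower}
There is an $F_\sigma$ equivalence relation $F<_B\Einf$ with the following property. If the unit vectors form a Schauder basis of a Banach space $L\subseteq\R^\N$, then this basis is boundedly complete iff $\R^\N/L\le_BF$.
\end{theorem}

Section 2 contains notation and the definition of locally filtered subgroups. Theorem \ref{normal} is proved in section 3, and Theorem \ref{main} is deduced from it in section 4. Sections 5 and 6 prove Theorems \ref{fspace} and \ref{lower}. Section 7 lists what we leave open.

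\section{Preliminaries}

A \emph{reduction} of an equivalence relation $E$ to another one $F$ is a map $\theta$ with $xEy\iff\theta(x)F\theta(y)$. We write $E\le_BF$ if there is a Borel reduction, and $E<_BF$ if moreover $F\not\le_BE$. Vector spaces are real. An \emph{F-space} is a completely metrizable topological vector space, and a \emph{Fr\'echet space} is a locally convex F-space. A Schauder basis $(e_n)$ of an F-space is \emph{boundedly complete} if $\sum_na(n)e_n$ converges whenever its partial sums form a bounded set. For $I\subseteq\N$, we denote by $P_I$ the projection of $\R^\N$ onto the coordinates in $I$, and we put $P_n=P_{[0,n]}$. The constant function with value $1$ is written $\one$.

Let $E_1$ be eventual equality on $(2^\N)^\N$, and let $E_Z$ be the restriction of $\Einf$ to $Z=\prod_n\{0,\dots,n\}$. We use two published results.
\begin{enumerate}
\item[(R)] Every $K_\sigma$ equivalence relation on a Polish space, in particular $E_1$ and equality on $2^\N$, is Borel reducible to $E_Z$ \cite[Proposition 19]{rosendal}.
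\item[(KL)] $E_1$ is not Borel reducible to the orbit equivalence relation of a continuous action of a Polish group on a Polish space \cite[Theorem 4.2]{KL}.
\end{enumerate}
If two relations are Borel reducible to $\Einf$, then so is their product.

The quantifier $\forall^*$ and the word ``generic'' mean ``for comeager many''. Recall that a Borel map is continuous on a dense $G_\delta$ set, and that preimages of meager sets under continuous open maps are meager. For these and the other standard facts on category, see \cite{kechris}.

\begin{lemma}\label{global}
For a subgroup $H$ of an abelian Polish group $G$, conditions {\rm(1)} and {\rm(2)} of Theorem \ref{main} are both equivalent to:
\begin{enumerate}
\item[($*$)] $H$ is a union of countably many sets $A_k$ such that the closure of every finite sum $A_{k_1}+\dots+A_{k_r}$ is contained in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
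For (1)$\Rightarrow$(2), take $B_n=\{g:\sup_mp_m(g)\le2^n\}$. For (2)$\Rightarrow$($*$), take $A_k=B_k$.

Assume ($*$). Let $|g|$ be the distance from $g$ to $0$ in a compatible invariant metric. For $m\ge1$ put
$$q_m(g)=\inf\Big\{m\Big|g-\sum_{i=1}^ra_i\Big|+\sum_{i=1}^r(k_i+1):r\ge0,\ a_i\in A_{k_i}\Big\}.$$
Then $p_m(g)=q_m(g)+q_m(-g)$ is a length function. It is continuous because $p_m(g)\le2m|g|$. If $g\in H$, then $p_m(g)$ is bounded independently of $m$. Conversely, if $q_m(g)<n$ for all $m$, then $g$ lies in the closure of one of the finitely many sums $A_{k_1}+\dots+A_{k_r}$ with $\sum_i(k_i+1)<n$. Hence $g\in H$.
\end{proof}

The next definition is in the spirit of Hjorth's local orbits \cite{hjorth}.

\begin{definition}\label{local}
Let $G$ be a Polish group, $(A_k)$ a sequence of closed subsets of $G$, and $(U_k)$ a sequence of open neighborhoods of $1$. An \emph{$n$-walk} is a sequence $1=z_0,z_1,\dots,z_r$ with $r\le n$ such that, for each $i<r$, there is $k\le n$ with
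$$z_i,z_{i+1}\in U_k\quad\text{and}\quad z_{i+1}\in A_k^{-1}z_iA_k.$$
Let $R_n$ be the set of last terms of $n$-walks. A subgroup $H$ is \emph{locally filtered} if $(A_k)$ and $(U_k)$ can be chosen so that $H=\bigcup_kA_k$ and $\overline{R_n}\subseteq H$ for every $n$.
\end{definition}

In an abelian group, a step of a walk adds an element of $A_k-A_k$ and has both ends in $U_k$. A filtered subgroup is locally filtered: take $A_k=B_k$ and $U_k=G$, so that $R_n\subseteq B_{3n}$.

\section{Locally filtered subgroups}

The first half of Theorem \ref{normal} holds for all subgroups.

\begin{lemma}\label{sufficient}
If $H$ is a locally filtered subgroup of a Polish group $G$, then $G/H$ is continuously reducible to $\Einf$.
\end{lemma}

\begin{proof}
Let $(A_k)$ and $(U_k)$ be as in Definition \ref{local}. Fix a compatible right-invariant metric $\delta$ and a dense sequence $(x_j)$ in $G$. For an open ball $O$ with center some $x_j$ and rational radius, let $\tilde O$ be the concentric ball of twice the radius. Call $O$ \emph{$k$-small} if $\tilde O^{-1}\tilde O\subseteq U_k$. For each $k$, the $k$-small balls cover $G$. A \emph{type} is a triple $(k,O,O')$ in which $O$ and $O'$ are $k$-small. List the types as $t_1,t_2,\dots$.

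For $m\ge1$, consider finite paths in $G$ made of two kinds of moves.
\begin{itemize}
\item A \emph{jump} of type $t_j=(k,O,O')$ goes from $y\in O$ to $ya\in O'$, where $a\in A_k$. It costs $j$.
\item A \emph{drift} goes from any $y$ to any $wy$. It costs $m\delta(y,wy)=m\delta(1,w)$.
\end{itemize}
Let $\rho_m(y,y')$ be the infimum of the costs of paths from $y$ to $y'$. It satisfies the triangle inequality and $0\le\rho_m\le m\delta$, so it is continuous. We claim that
\begin{equation}\label{rho}
y^{-1}y'\in H\iff\sup_m\rho_m(y,y')<\infty.
\end{equation}

If $y^{-1}y'\in H$, then a single jump leads from $y$ to $y'$, and its cost does not depend on $m$.

Conversely, suppose that for each $m$ there is a path from $y$ to $y'$ of cost less than $n$. Such a path has fewer than $n$ jumps, with types among $t_1,\dots,t_n$. So there is an infinite set of $m$ for which the sequence of types is one and the same, say $(k_i,O_i,O_i')_{1\le i\le r}$. We consider only these $m$.

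Let $a_i^m\in A_{k_i}$ be the multiplier in the $i$-th jump, and put $y_i^m=ya_1^m\cdots a_i^m$. Drifts multiply on the left and jumps on the right. Hence every point of the path between the $i$-th jump and the next one has the form $wy_i^m$ with $\delta(1,w)<n/m$. It follows that $y_r^m\to y'$, and that $y_{i-1}^m\in\tilde O_i$ and $y_i^m\in\tilde O_i'$ for all large $m$.

Fix a large $m_0$. For large $m$ put $z_i=(y_i^{m_0})^{-1}y_i^m$. Then
$$z_0=1,\qquad z_i=(a_i^{m_0})^{-1}z_{i-1}a_i^m,\qquad z_{i-1},z_i\in U_{k_i}.$$
So $z_r\in R_N$, where $N=\max\{r,k_1,\dots,k_r\}$. Letting $m\to\infty$, we get $(y_r^{m_0})^{-1}y'\in\overline{R_N}\subseteq H$. Since $y^{-1}y_r^{m_0}\in H$, this proves \eqref{rho}.

Now define a continuous map by $\theta(y)(m,j)=\rho_m(x_j,y)$. By the triangle inequality and the density of $(x_j)$,
$$\sup_j\big(\theta(y')(m,j)-\theta(y)(m,j)\big)=\rho_m(y,y').$$
Applying \eqref{rho} to $(y,y')$ and to $(y',y)$, we see that $\theta(y)-\theta(y')$ is bounded iff $y^{-1}y'\in H$.
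\end{proof}

For the other half we use Vaught transforms, perturbing points on both sides. A category argument with one-sided perturbations is used for nonreducibility in \cite[Section 4]{wang1}.

\begin{lemma}\label{necessary}
Let $H$ be normal in its closure. If the restriction of $G/H$ to a comeager Borel set is Borel reducible to $\Einf$, then $H$ is locally filtered.
\end{lemma}

\begin{proof}
There are a dense $G_\delta$ set $C\subseteq G$ and a continuous reduction $\theta:C\to\R^\N$. Multiplication $G\times\overline H\to G$ is continuous and open. By the Kuratowski--Ulam theorem, there is $g\in G$ such that $\{y\in\overline H:gy\in C\}$ is a dense $G_\delta$ in $\overline H$. On this set $y\mapsto\theta(gy)$ is again a continuous reduction. Being locally filtered in $\overline H$ implies being so in $G$, as walks stay in $H$. We may therefore assume that $H$ is dense and normal in $G$.

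For $y,y'\in C$ put $d(y,y')=\|\theta(y)-\theta(y')\|_\infty\in[0,\infty]$. This function is symmetric, lower semicontinuous, and satisfies the triangle inequality. It is finite iff $y^{-1}y'\in H$. In the generic statements below, it is understood that the arguments of $d$ lie in $C$. This excludes only a meager set, because the maps $(u,v)\mapsto uzv$ are continuous and open.

{\sl Step 1: the sets $A_k$.} For nonempty $O_1,O_2$ in a countable base of $G$ and $n\in\N$, let
$$A(O_1,O_2,n)=\{h\in G:\forall^*(u,v)\in O_1\times O_2\ \ d(uv,uhv)\le n\}.$$
This set is closed. Indeed, if $h_m\to h$ with all $h_m$ in it, then a generic $(u,v)\in O_1\times O_2$ satisfies $d(uv,uh_mv)\le n$ for all $m$ at once, and lower semicontinuity applies.

By normality, $d(uv,uhv)<\infty$ iff $h\in H$. So $A(O_1,O_2,n)\subseteq H$. If $h\in H$, then one of the Borel sets $\{(u,v):d(uv,uhv)\le n\}$ is nonmeager, hence comeager in a basic rectangle. Thus the sets $A(O_1,O_2,n)$ cover $H$. Enumerate them as $(A_k)$.

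{\sl Step 2: a base point.} Fix a countable set $\Gamma\subseteq H$ that is dense in $G$. For $\gamma,\gamma'\in\Gamma$, normality shows that $d(y,\gamma y\gamma')$ is finite for generic $y$. So the open sets on which this function is generically bounded have dense union. Choose a point $x$ that belongs to this union for every pair $\gamma,\gamma'$.

{\sl Step 3: the sets $U_k$.} Let $A_k=A(O_1,O_2,n)$. Pick $\gamma,\gamma'\in\Gamma$ with $\gamma x\in O_1$ and $\gamma'\in O_2$. Choose an open neighborhood $U=U_k$ of $1$ and $c<\infty$ such that
$$\gamma xU^2\subseteq O_1,\qquad U^2\gamma'\subseteq O_2,\qquad\forall^*y\in xU^3\ \ d(y,\gamma y\gamma')\le c.$$
Put $c_k=2n+2c$. We claim that, if $z,z'\in U$ and $z'\in A_k^{-1}zA_k$, then
\begin{equation}\label{step}
\forall^*(u,v)\in xU\times U\quad d(uzv,uz'v)\le c_k.
\end{equation}
Write $az'=z\tilde a$ with $a,\tilde a\in A_k$, and consider the chain
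$$uzv,\quad\gamma uzv\gamma',\quad\gamma uz\tilde av\gamma'=\gamma uaz'v\gamma',\quad\gamma uz'v\gamma',\quad uz'v.$$
The first and last links generically have $d$-length at most $c$. The maps $(u,v)\mapsto(\gamma uz,v\gamma')$ and $(u,v)\mapsto(\gamma u,z'v\gamma')$ are homeomorphisms of $G^2$ that send $xU\times U$ into $O_1\times O_2$. Since $\tilde a,a\in A_k$, the two middle links generically have length at most $n$. This proves \eqref{step}.

{\sl Step 4: walks.} Given $N$, let $W=\bigcap_{k\le N}U_k$. Adding \eqref{step} along an $N$-walk, we find that each $z\in R_N$ satisfies
$$\forall^*(u,v)\in xW\times W\quad d(uv,uzv)\le N\max_{k\le N}c_k.$$
So $R_N$ is contained in a single set $A(O_1,O_2,n)$, which is closed and contained in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are trivial. The two lemmas give (1)$\Rightarrow$(2) and (4)$\Rightarrow$(1).
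\end{proof}

\begin{example}\label{nonnormal}
Without normality, (3) does not imply (1).

For $j\ge1$ let $Q_j=\Z/2^j\Z$ and $X_j=\Q^{Q_j}+\R\one\subseteq\R^{Q_j}$. Make $X_j$ a Polish group by declaring the line $\R\one$, with its usual topology, to be an open subgroup. The group $K$ of dyadic integers acts on $X=\prod_jX_j$ by shifting each $Q_j$. Let $H_0$ consist of all $h\in\prod_j\Q^{Q_j}$ for which there is a finite $I\subseteq\Z$ whose image in $Q_j$ supports $h_j$ for every $j$. Put $G=X\rtimes K$ and $H=H_0\rtimes\Z$.

Two points $(a,\kappa)$ and $(a',\kappa')$ are equivalent iff $\kappa'-\kappa\in\Z$, all $a'_j-a_j$ have rational values, and all $a'_j-a_j$ are supported by the images of one finite subset of $\kappa+\Z$.

For $\kappa\notin\Z$, let $I_n(\kappa)$ be the set of dyadic integers whose digits agree with those of $\kappa$ from position $n$ on. For $\kappa\in\Z$, let $I_n(\kappa)=\{i\in\Z:|i|<2^{n-1}\}$. These sets have at most $2^n$ elements and increase to $\kappa+\Z$. Moreover, $\kappa'-\kappa\in\Z$ iff $I_n(\kappa)=I_n(\kappa')$ for all large $n$. Define two sequences of Borel maps.
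\begin{itemize}
\item $\psi_n(a,\kappa)$ records $I_n(\kappa)$ and, for each $j>n$, the values of $a_j$ outside the image of $I_n(\kappa)$.
\item $\varphi_j(a,\kappa)$ is the value of $a_j$ at the first point of $Q_j$ outside the image of $I_{j-1}(\kappa)$.
\end{itemize}
All values of $a_j$ are congruent modulo $\Q$. Hence two points are equivalent iff their sequences $(\psi_n)$ eventually agree and their sequences $(\varphi_j)$ differ by a finitely supported rational sequence. Countable subgroups of $\R^\N$ are filtered, so (R) and Lemma \ref{sufficient} give $G/H\le_B\Einf$.

Suppose that $(A_k)$ and $(U_k)$ make $H$ locally filtered. The set $Y$ of all $h\in H_0$ with every $h_j$ supported by $\{0\}$ is a closed subgroup of $G$. By the Baire category theorem, some $A_k$ contains a nonempty relatively open subset of $Y$. Some $A_l$ contains the generator of $\Z$. For large $j$, the factor $X_j$ lies in $U_k\cap U_l$, and $A_k\cap Y$ contains a coset of $Y\cap X_j$. Inside $X_j$, one step of a walk can therefore add any rational number at the coordinate $0$, or shift the coordinates. Thus the subgroup $\Q\one$ of $X_j$ lies in a single $R_N$. Its closure $\R\one$ is not contained in $H$, a contradiction.
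\end{example}

\section{Subgroups of $\R^\N$ and subspaces of Fr\'echet spaces}

\begin{lemma}\label{localglobal}
Let $H$ be a subgroup of a countable product $G$ of locally compact abelian Polish groups, or a linear subspace of a separable Fr\'echet space $G$. If $H$ is locally filtered, then it is filtered.
\end{lemma}

\begin{proof}
Let $(A_k)$ and $(U_k)$ be as in Definition \ref{local}. In both cases we verify condition ($*$) of Lemma \ref{global}.

{\sl Case 1: $G$ is a product.} Let $\pi_n$ be the projection onto the first $n$ factors. Choose $n(k)$ so that $U_k$ contains the $\pi_{n(k)}$-preimage of a neighborhood of $0$. Since $\pi_{n(k)}(G)$ is $\sigma$-compact, we can write $A_k=\bigcup_lA_{k,l}$ with each $\pi_{n(k)}(A_{k,l})$ relatively compact. We show that the sets $A_{k,l}$ satisfy ($*$).

Let $g=\lim_m\sum_{i=1}^ra_i^m$ with $a_i^m\in A_{k_i,l_i}$. Order the summands so that $n(k_1)\ge\dots\ge n(k_r)$. Passing to a subsequence, assume that $\pi_{n(k_i)}(a_i^m)$ converges for each $i$. By the choice of order, $\pi_{n(k_i)}(a_j^m)$ converges whenever $j\le i$. Hence, if $m_0$ is large and $m\ge m_0$, the points
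$$z_i=\sum_{j\le i}(a_j^m-a_j^{m_0})$$
satisfy $z_{i-1},z_i\in U_{k_i}$. They form an $N$-walk with $N=\max\{r,k_1,\dots,k_r\}$. Therefore $g-\sum_ia_i^{m_0}\in\overline{R_N}\subseteq H$, and so $g\in H$.

{\sl Case 2: $G$ is a Fr\'echet space.} Choose continuous seminorms $q_0\le q_1\le\cdots$ with $\{q_k<1\}\subseteq U_k$, and put
$$D_k=\{a\in G:q_k(a)<1\text{ and }ta\in A_k-A_k\text{ for all }t\in[0,1]\}\subseteq H.$$
For $a\in H$, the closed sets $\{t:ta\in A_k\}$ cover $\R$, so one of them contains an interval. Hence the sets $jD_k$, for integers $j\ge1$ and $k\ge0$, cover $H$.

Consider a sum $j_1D_{k_1}+\dots+j_rD_{k_r}$, ordered so that $k_1\ge\dots\ge k_r$. Let $J=j_1+\dots+j_r$. For $a_i\in D_{k_i}$, put $z_i=\sum_{l\le i}(j_l/J)a_l$. Then $z_i-z_{i-1}\in A_{k_i}-A_{k_i}$. Also $q_{k_i}(z_{i-1})<1$ and $q_{k_i}(z_i)<1$, because $q_{k_i}(a_l)\le q_{k_l}(a_l)<1$ for $l\le i$. So the sum is contained in $JR_N$ with $N=\max\{r,k_1\}$, and its closure is contained in $H$.
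\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{global} gives (1)$\Leftrightarrow$(2), and Lemma \ref{sufficient} gives (2)$\Rightarrow$(4). Clearly (4)$\Rightarrow$(3). Finally, (3)$\Rightarrow$(2) follows from Lemmas \ref{necessary} and \ref{localglobal}.
\end{proof}

\begin{corollary}\label{convex}
Let $L$ be a linear subspace of a separable F-space $X$. Suppose that $L$ has a finer separable F-space topology which is locally convex or locally bounded. Then $X/L\le_B\Einf$ iff $L$ is filtered, iff $L$ is $F_\sigma$ in $X$.
\end{corollary}

\begin{proof}
By Theorem \ref{normal}, we only have to show that $L$ is filtered if it is $F_\sigma$. The Baire category theorem in $L$ gives a balanced neighborhood $V$ of $0$ in $L$ whose closure $\overline V$ in $X$ is contained in $L$. Shrinking $V$, we may take it convex or bounded. Then $V+V\subseteq cV$ for some $c\ge2$, and we can put $B_n=c^n\overline V$.
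\end{proof}

This contains Ding's theorem. If the unit vector basis of a Banach space $L$ is boundedly complete, then Theorem \ref{main}(1) holds with $p_m(a)=\|P_ma\|$. If $L$ is $F_\sigma$, then it contains the closure in $\R^\N$ of a ball about $0$. That closure contains every $a$ for which $\sup_m\|P_ma\|$ is small enough, so the basis is boundedly complete.

\begin{example}\label{nonglobal}
Lemma \ref{localglobal} fails for linear subspaces of general F-spaces.

Let $Y$ be the F-space of measurable functions $[0,1]\to\ell_1$ under convergence in measure, and identify $\ell_1$ with the constant functions. Let $X$ be the quotient of $\R^\N\times Y$ by the closed subspace $\{(a,-a):a\in\ell_1\}$. Let $L$ be the image of $\{0\}\times Y$. Its preimage is $\ell_1\times Y$, so $L$ is dense and proper. A Borel section of the quotient map, followed by the first projection, reduces $X/L$ to $\R^\N/\ell_1$. So $L$ is locally filtered by Theorem \ref{normal}.

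Suppose that $L$ is filtered by $(B_n)$. By the Baire category theorem, some $B_n$ contains the image of a neighborhood of $0$ in $Y$. For some $r$, this neighborhood contains all functions supported by a set of measure $1/r$. Then $L=B_{n+r}$ is closed, a contradiction.
\end{example}

\section{F-spaces with Schauder bases}

We look for an F-space in which one ball is closed in $\R^\N$, while every ball has a finite sum with a limit point outside the space. The building blocks are copies of $\ell_1$ with new F-norms.

Fix $k\ge1$. For $i\ge1$ and $n\ge0$ define sequences
$$g_i=(2^{-ij})_{j\in\N},\qquad s_n=\one+M_n\sum_{i=kn+1}^{kn+k}g_i,\qquad\text{where }M_n=2^{n(kn+k+1)}.$$
The \emph{generators} are the vectors $P_Jg_i$ for all $J$ and $i$, and the vectors $P_Js_n$ for $J\le n$. Let $\Sigma_r$ be the set of linear combinations of at most $r$ generators, with $\Sigma_0=\{0\}$. Each $\Sigma_r$ is invariant under scalars and under every $P_n$. Note that
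\begin{equation}\label{one}
P_n\one=P_ns_n-M_n\sum_{i=kn+1}^{kn+k}P_ng_i
\end{equation}
uses $k+1$ generators. The next lemma says that $k$ generators cannot imitate this.

\begin{lemma}\label{sparse}
The closure of $\Sigma_k$ in $\R^\N$ is contained in $\ell_1$.
\end{lemma}

\begin{proof}
Let $a=\lim_\nu\sum_{l=1}^kt_l^\nu P_{J_l^\nu}v_l^\nu$, where each $P_{J_l^\nu}v_l^\nu$ is a generator and each $v_l^\nu$ is some $g_i$ or $s_n$. Passing to a subsequence, assume that each sequence $(J_l^\nu)_\nu$ is constant or tends to infinity. Let $j_0$ exceed the constant values. Let $b^\nu$ be the sum of $t_l^\nu v_l^\nu$ over those $l$ for which $J_l^\nu\to\infty$. Then $b^\nu(j)\to a(j)$ for every $j\ge j_0$. In particular
$$K=\sup\{|b^\nu(j)|:\nu\in\N,\ j_0\le j\le j_0+k^2\}<\infty.$$
Collect equal terms in $b^\nu$ and then expand the $s_n$. This gives
$$b^\nu=c^\nu\one+\sum_{i\in I^\nu}\lambda_i^\nu g_i,\qquad|I^\nu|\le k^2,$$
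where $c^\nu$ is the sum of the coefficients of the $s_n$ that occur.

We show that $c^\nu\to0$. Suppose that $s_n$ occurs in $b^\nu$ with coefficient $t$. There are at most $k-1$ other terms, and different $s_n$ involve disjoint sets of $g_i$. So $\lambda_i^\nu=tM_n$ for some $i\in I^\nu$ with $kn<i\le kn+k$. Put
$$q(x)=(x-1)\prod_{i'\in I^\nu\setminus\{i\}}(x-2^{-i'}),$$
and let $T$ be the left shift on $\R^\N$. Then $q(T)b^\nu=tM_nq(2^{-i})g_i$. The polynomial $q$ has degree at most $k^2$, and the absolute values of its coefficients sum to at most $2^{k^2}$. Each of its roots is at distance at least $2^{-i-1}$ from $2^{-i}$. Evaluating at the coordinate $j_0$, we get
$$|t|M_n2^{-(i+1)k^2}2^{-ij_0}\le2^{k^2}K,$$
and therefore
$$|t|\le2^{k^2}K\,2^{(kn+k+1)(k^2+j_0-n)}.$$
Here $n\ge J_l^\nu$ for some $l$ with $J_l^\nu\to\infty$. Hence $c^\nu\to0$.

The sequence $b^\nu-c^\nu\one$ is annihilated by $q_\nu(T)$ for some monic polynomial $q_\nu$ of degree $k^2$ with all roots in $[0,1/2]$. Along a subsequence, $q_\nu$ converges to a polynomial $q_\infty$ of the same kind, and $(q_\infty(T)a)(j)=0$ for $j\ge j_0$. A solution of such a recurrence decays exponentially, so $a\in\ell_1$.
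\end{proof}

For $a\in\ell_1$ define
$$N_k(a)=\inf\{\|a-v\|_1+r/k:r\ge0,\ v\in\Sigma_r\}.$$
This function is subadditive. It does not increase under any $P_n$, or under scalars of modulus at most $1$. Also
$$\min\{\|a\|_1,1/k\}\le N_k(a)\le\|a\|_1.$$
So $N_k$ is a complete F-norm inducing the usual topology of $\ell_1$, and $N_k(a)=\sup_nN_k(P_na)$.

\begin{proof}[Proof of Theorem \ref{fspace}]
Let
$$L=\Big\{a=(a_k)_{k\ge1}\in\prod_{k\ge1}\ell_1:\|a\|=\sum_kN_k(a_k)<\infty\Big\}.$$
Each $N_k$ is complete, and $\|ta\|\to0$ as $t\to0$ by dominated convergence. So $L$ is an F-space. We view $L$ as a subspace of $\R^\N$ by enumerating the coordinates $(k,j)$ so that, for each $k$, they appear in increasing order of $j$. The coordinate functionals are continuous. A partial sum projection acts on each component as $0$ or as some $P_n$. By dominated convergence again, the unit vectors form a Schauder basis of $L$.

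We claim that $V=\{a\in L:\|a\|\le1\}$ is closed in $\R^\N$. Let $a^\nu\in V$ converge coordinatewise to $a$, and fix $k$. Since $N_k(a_k^\nu)\le1$, we have $a_k^\nu\in\Sigma_k+2B$, where $B$ is the closed unit ball of $\ell_1$. As $B$ is compact in $\R^\N$, Lemma \ref{sparse} gives $a_k\in\overline{\Sigma_k}+2B\subseteq\ell_1$. Moreover,
$$N_k(a_k)=\sup_n\lim_\nu N_k(P_na_k^\nu)\le\liminf_\nu N_k(a_k^\nu).$$
Fatou's lemma now gives $\|a\|\le1$, which proves the claim.

It follows that $L=\bigcup_jjV$ is $F_\sigma$. If the partial sums of a sequence $a$ form a bounded set, then they lie in some $jV$, and so $a\in jV$. Hence the basis is boundedly complete.

Suppose that $\R^\N/L\le_B\Einf$. By Theorem \ref{main}, $L$ is filtered by some $(B_n)$. By the Baire category theorem, one $B_n$ has interior in $L$, so $B_{n+1}$ contains $\{a:\|a\|\le1/k\}$ for some $k$. Let $u^J$ have $k$-th component $P_J\one$ and all other components $0$. By \eqref{one}, $u^J$ is a sum of $k+1$ vectors of F-norm at most $1/k$. So $u^J\in B_{n+k+1}$ for all $J$. This set is closed, and therefore contains the vector with $k$-th component $\one$ and all other components $0$. That vector is not in $L$, a contradiction.
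\end{proof}

\section{A bound strictly below $\ell_\infty$}

To prove Theorem \ref{lower}, we take a disjoint union over all bases. When a basis is not boundedly complete, we use the witness of this failure to enlarge the space until it absorbs slowly growing sums. This absorption is modelled on the gradually fragmented ideals of \cite{HRZ}.

Let $\mathcal P$ be the set of norms $p$ on $c_{00}$ such that $p(e_n)=1$ for all $n$ and $p(P_Ia)\le p(a)$ for all finite intervals $I$. These norms lie between $\|\cdot\|_\infty$ and $\|\cdot\|_1$. So $\mathcal P$ is compact metrizable under pointwise convergence, and $(p,a)\mapsto p(P_Ia)$ is continuous on $\mathcal P\times\R^\N$. Put
$$B_p=\{a\in\R^\N:p(P_Ia)\le1\text{ for all finite intervals }I\},\qquad L_p=\bigcup_jjB_p.$$
Call $p$ \emph{boundedly complete} if $(P_na)_n$ is $p$-Cauchy for every $a\in B_p$. In that case $L_p$ is a separable Banach space with unit ball $B_p$. After renorming and rescaling the coordinates, every Banach space with a boundedly complete unit vector basis is such an $L_p$.

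Let $\mathcal S_p$ be the family of all $S\subseteq\N$ for which there is $w\in B_p$ with
$$p(P_{[s,t)}w)\ge2^{-\min S}\quad\text{whenever }s<t\text{ are in }S.$$
Since $B_p\subseteq[-1,1]^\N$, the set $\{(p,S):S\in\mathcal S_p\}$ is closed in $\mathcal P\times2^\N$. By the Cauchy criterion, $p$ is boundedly complete iff all members of $\mathcal S_p$ are finite.

Let $W_s=\{a\in\R^\N:|a(j)|\le2^{-s}\text{ for }j\le s\}$. Define $B_p^0=B_p$ and
$$B_p^{k+1}=\Big\{u+u'+\sum_{s\in S}u_s:u,u'\in B_p^k,\ S\in\mathcal S_p,\ u_s\in B_p^k\cap W_s\Big\}.$$
These sets are symmetric and contain $0$, and $B_p^k+B_p^k\subseteq B_p^{k+1}$. Summation is continuous on $\prod_sW_s$. Putting $u_s=0$ for $s\notin S$, we see by induction that $\{(p,a):a\in B_p^k\}$ is compact for each $k$.

The union $H_p=\bigcup_kB_p^k$ is a subgroup containing $L_p$. If $p$ is boundedly complete, then all the sums above are finite, so $H_p=L_p$. Define an $F_\sigma$ equivalence relation $F$ on $\mathcal P\times\R^\N$ by
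$$(p,a)\,F\,(p',a')\iff p=p'\text{ and }a-a'\in H_p.$$

\begin{lemma}\label{below}
$F\le_B\Einf$.
\end{lemma}

\begin{proof}
We use the map from the proof of \cite[Theorem 3.2]{ding}, with $p$ as a parameter. Let $(D_j)$ list the closures of the members of a countable base of $\R^\N$. Put
$$\theta(p,a)(j,n)=\min\big(\{n\}\cup\{k:(a+B_p^k)\cap D_j\ne\emptyset\}\big).$$
By compactness, the condition $(a+B_p^k)\cap D_j\ne\emptyset$ is closed in $(p,a)$. So $\theta$ is Borel.

If $a-a'\in B_p^l$, then $\|\theta(p,a)-\theta(p,a')\|_\infty\le l+1$. If $a-a'\notin H_p$, then for each $n$ some $D_j$ contains $a$ and misses $a'+B_p^n$. For this $j$ we have $\theta(p,a)(j,n)=0$ and $\theta(p,a')(j,n)=n$. Thus $(p,a)\mapsto(p,\theta(p,a))$ reduces $F$ to the product of equality and $\Einf$.
\end{proof}

\begin{lemma}\label{strict}
$E_Z\not\le_BF$.
\end{lemma}

\begin{proof}
Suppose that $(f_1,f_2)$ is a Borel reduction. The map $f_1$ is invariant under finite changes. By the topological zero-one law, there is a dense $G_\delta$ set $C\subseteq Z$ on which $f_1$ has a constant value $p$ and $f_2$ is continuous.

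Write $C=\bigcap_jO_j$ with each $O_j$ dense and open. As in \cite{DH}, we choose coordinates $n_0<n_1<\cdots$ and values for all other coordinates so that every point with those values lies in $C$. At stage $j$, we run through the finitely many possible initial segments up to $n_{j-1}$ and find one finite continuation that forces each of them into $O_j$. We let $n_j$ be the next coordinate. Since $n_j\ge j$, placing $a(j)$ at the coordinate $n_j$ reduces $E_Z$ continuously to its restriction to $C$. Composing with $f_2$, we obtain a continuous reduction $g:Z\to\R^\N$ of $E_Z$ to $\R^\N/H_p$.

If $p$ is boundedly complete, then $\R^\N/H_p$ is the orbit relation of a separable Banach space. This contradicts (R) and (KL). So $\mathcal S_p$ contains an infinite set $\{s_0<s_1<\cdots\}$.

The compact set $\Delta=\{(a,b)\in Z^2:\|a-b\|_\infty\le1\}$ is covered by the closed sets $\{(a,b):g(a)-g(b)\in B_p^k\}$. Hence there are $k$, $n\ge1$ and $(a_*,b_*)\in\Delta$ such that $g(a)-g(b)\in B_p^k$ for all $(a,b)\in\Delta$ that agree with $(a_*,b_*)$ below $n$. It follows that
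\begin{equation}\label{unit}
g(a)-g(a')\in B_p^{k+1}\quad\text{if }(a,a')\in\Delta\text{ and }a,a'\text{ agree with }a_*\text{ below }n.
\end{equation}
To see this, compare both $a$ and $a'$ with the point that equals $b_*$ below $n$ and equals $a'$ elsewhere.

By uniform continuity, choose $n\le m_0<m_1<\cdots$ such that $g(a)-g(a')\in W_{s_i}$ whenever $a$ and $a'$ agree below $m_i$. For $i\le\infty$, let $a^i$ agree with $a_*$ below $n$, and put
$$a^i(j)=|\{l<i:m_l\le j\}|\quad\text{for }j\ge n.$$
These points are in $Z$ because $m_l>l$, and $a^i\to a^\infty$. By \eqref{unit}, we have $g(a^{i+1})-g(a^i)\in B_p^{k+1}\cap W_{s_i}$. Therefore
$$g(a^\infty)-g(a^0)=\sum_i\big(g(a^{i+1})-g(a^i)\big)\in B_p^{k+2}.$$
But $a^\infty-a^0$ is unbounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The two lemmas give $F<_B\Einf$. If the basis of $L$ is boundedly complete, we may assume that $L=L_p=H_p$, and then $a\mapsto(p,a)$ reduces $\R^\N/L$ to $F$. Conversely, if $\R^\N/L\le_BF$, then $\R^\N/L\le_B\Einf$, and the basis is boundedly complete by Ding's theorem.
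\end{proof}

\section{Further remarks}

Theorem \ref{lower} shows that $\Einf$ is not the optimal bound for Banach spaces with a basis. We have not determined whether an optimal bound exists.

\begin{question}
Among the $F_\sigma$ equivalence relations with the property in Theorem \ref{lower}, is there a least one under $\le_B$?
\end{question}

For subgroups that are not normal in their closure, being locally filtered is sufficient for reducibility to $\Einf$ by Lemma \ref{sufficient}. It is not necessary, by Example \ref{nonnormal}. We have no criterion in this case.

\begin{question}
Are conditions (2), (3) and (4) of Theorem \ref{normal} equivalent for every subgroup of a Polish group?
\end{question}

Finally, Theorem \ref{fspace} excludes only the $K_\sigma$ bounds for F-spaces, while the non-complete examples of \cite{wang1} exclude all $F_\sigma$ bounds.

\begin{question}
Is there an $F_\sigma$ equivalence relation to which $\R^\N/L$ is Borel reducible whenever $L$ is an F-space with the unit vectors as a basis and $L$ is $F_\sigma$ in $\R^\N$?
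\end{question}

\end{document}
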